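\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\jj}{\mathcal{J}}

\title{Improved AnyPrice Share Guarantees under Envy-based Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much of the AnyPrice share (APS) can be guaranteed when indivisible goods are divided among equally entitled agents with additive valuations. The APS dominates the maximin share (MMS), and its best known approximation has remained $2n/(3n-1)$, which tends to $2/3$ with the number $n$ of agents. We prove that every instance admits an allocation giving each agent $11/14\approx0.786$ of her APS, and that this guarantee is compatible with the standard relaxations of envy-freeness. It is attained by a partial allocation that is exactly EFX, and by a complete allocation that is EF1 and $1/2$-EFX. The factor also exceeds the best published approximation of the MMS alone, which is $7/9$. Our construction is a lone divider procedure in which the proposed bundles must contain as few goods as possible in total. The analysis splits the goods into value tiers, separately for each agent, and shows that an agent who would be harmed by a proposal can always find a smaller one.
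\end{abstract}

\section{Introduction}

Fairness for indivisible goods is usually measured in one of two ways. An agent may compare her bundle with those of the others, which leads to envy-freeness and to its relaxations EF1 and EFX. Or she may compare it with a share, a number determined by her own valuation. The best known share is the maximin share (MMS) \cite{Budish}. We are interested in the more demanding AnyPrice share (APS) of Babaioff, Ezra and Feige \cite{BEF}. This is the value an agent can buy with a $1/n$ fraction of the total budget, however the goods are priced.

Neither share can always be met, and so one asks for approximations. For the MMS, a long sequence of works has raised the factor from $2/3$ to $7/9$ \cite{HZ}. For the APS, the factor is still the original $2n/(3n-1)$ of \cite{BEF}, see \cite{AAM}. The constant $2/3$ appears again when the allocation must also be EF1, or EFX with some goods left out. In that case it is the best published constant even for the MMS \cite{AR,Feige,AAM}.

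These simultaneous guarantees all come from the lone divider method. An agent who is still waiting knows that each bundle handed out so far was below her target, and she must be able to divide what is left. If this is all that she knows, the method stops at $2/3$. Our aim is to get past this factor, by taking control of \emph{which} low-valued bundles are handed out.

\subsection{Contribution}
Our main result (Theorem \ref{thm:main}) is that every additive instance has a partial EFX allocation in which each agent receives at least $11/14$ of her APS. It can be turned into a complete allocation with the same share guarantee that is EFL, and hence EF1 and $1/2$-EFX (Corollary \ref{cor:complete}). This improves the APS approximation for every $n\ge3$. Since the APS dominates the MMS, it also improves on the published factors of $2/3$ for the MMS together with EF1, and of $7/9$ for the MMS alone. These are existence results, and we do not claim that $11/14$ is optimal.

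Our completion step follows the approach of Markakis and Santorinaios \cite{MS} to approximate EFX. They first secure a carefully structured partial allocation, in which each agent holds either one very valuable good or two moderately valuable ones, and they leave the remaining goods to envy cycle elimination. Their structure comes from assuming that the agents agree on a tier of top goods. We follow the same two stages, but for a share guarantee and with no agreement among the agents. Each agent has her own tiers (Section \ref{sec:tiers}), and one-good and two-good cores appear in our analysis. To build the partial allocation, we use a quantity on which the agents necessarily agree, namely the number of goods in a proposal. Minimizing it is the new ingredient of the algorithm (Section \ref{sec:alg}), and two exchange arguments show that it protects all agents at once (Section \ref{sec:menus}).

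\subsection{Related work}
EF1 originates in \cite{LMMS,Budish}, EFX in \cite{CKMPSW} and EFL in \cite{BBKN}. The two-stage framework used in \cite{MS} is due to Farhadi et al.\ \cite{FHLSY}.

Kurokawa, Procaccia and Wang \cite{KPW} showed that MMS allocations may not exist, and obtained the factor $2/3$. It was improved to $3/4$ \cite{GHSSY,GT}, to $3/4+3/3836$ \cite{AG}, to $10/13$ \cite{HKSS} and to $7/9$ \cite{HZ}. The optimal factor tends to $1$ as $n$ grows \cite{FG}, but no factor above $20/21$ holds for all $n$ \cite{EG}. The latter bound applies to the APS too.

Closest to our work, Akrami and Rathi \cite{AR} combined $2/3$-MMS with partial EFX and with complete EF1, improving on \cite{AMN,CKMS}. Feige \cite{Feige} isolated what their method achieves in the notion of the residual maximin share. Akrami, Ashuri and Mehlhorn \cite{AAM} obtained $2n/(3n-1)$-APS with EFL in polynomial time. Ordinal shares are combined with envy guarantees in \cite{ARe,HP}.

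Apart from the minimization, our Algorithm \ref{alg:menu} is the procedure of \cite{AR}, in the form given in \cite{HP}. It relies on envy-free matchings \cite{AS} and on the minimal envied subsets of \cite{CKMS}. Bag filling and the removal of suitable pairs are standard for the MMS \cite{GHSSY,GT}, and our weights are covering analogues of the dual feasible functions of bin packing \cite{FS}.

\section{Model and Preliminaries}
There are $n$ agents and a finite set $M$ of goods. Agent $i$ has a nonnegative additive valuation $v_i$. An allocation $(A_1,\dots,A_n)$ consists of pairwise disjoint subsets of $M$. It is complete if they cover $M$, and we say partial to stress that they need not. Any function on goods is extended to sets by summation.

\subsection{Basic definitions}

\begin{definition}[EFX, EF1, EFL]
An allocation is $\alpha$-EFX if $v_i(A_i)\ge\alpha\, v_i(A_j\setminus g)$ for all $i,j$ and all $g\in A_j$, and EFX if this holds for $\alpha=1$. It is EF1 if, for all $i$, every nonempty $A_j$ has a good $g$ with $v_i(A_i)\ge v_i(A_j\setminus g)$. It is EFL if, for all $i$, every $A_j$ with $|A_j|\ge2$ has a good $g$ with $v_i(A_i)\ge\max\{v_i(A_j\setminus g),v_i(g)\}$.
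\end{definition}

Directly from the definition, EFL implies both EF1 and $1/2$-EFX.

\begin{definition}[APS]
Let $p$ range over nonnegative price vectors with $p(M)=1$. Then
\[
\APS_i=\min_p\ \max\{v_i(S): p(S)\le 1/n\}.
\]
An allocation is $\alpha$-APS if $v_i(A_i)\ge\alpha\cdot\APS_i$ for every $i$.
\end{definition}

The maximin share $\MMS_i$ is the maximum, over all partitions of $M$ into $n$ parts, of the value of the worst part. Under any prices some part is affordable, so $\APS_i\ge\MMS_i$. We use the APS only through the following fact.

\begin{lemma}\label{lem:aps}
Let $w:M\to\mathbb R_{\ge0}$ satisfy $w(S)\ge T$ whenever $v_i(S)\ge\APS_i$. Then $w(M)\ge nT$.
\end{lemma}
\begin{proof}
We may assume $T>0$, and then $w(M)>0$. At the prices $w/w(M)$, some $S$ with $v_i(S)\ge\APS_i$ is affordable. Hence $T\le w(S)\le w(M)/n$.
\end{proof}

Throughout the paper,
\[
\tau=11/3\qquad\text{and}\qquad\mu=14/3=\tau+1 .
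\]
Every valuation with a positive APS is scaled so that $\APS_i=\mu$. A bundle is \emph{acceptable} to such an agent if she values it at least $\tau=\frac{11}{14}\mu$.

\subsection{Envy cycle elimination}
The envy cycle elimination (ECE) algorithm of \cite{LMMS} extends a partial allocation one good at a time. It first rotates bundles along cycles of envy until no cycle is left. Some agent is then unenvied, and she receives the next good. No agent's value ever decreases. We need the following case of the framework in \cite{FHLSY,MS}; see also \cite{Feige}.

\begin{theorem}[implied by \cite{FHLSY,MS}]\label{thm:ece}
For every partial EFX allocation, there is a complete EFL allocation in which no agent is worse off.
\end{theorem}
\begin{proof}
While some agent strictly prefers a single unallocated good to her bundle, let her exchange the bundle for that good. This preserves EFX and terminates. Now run ECE. A bundle that received no further good still satisfies the EFX condition, and so the EFL condition. For any other bundle, let $g$ be the last good added. Nobody envied the bundle before $g$ was added, and nobody prefers $g$ to her own bundle.
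\end{proof}

\section{Allocating from smallest menus}\label{sec:alg}

\subsection{General framework}
Agents are either \emph{waiting} or \emph{served}. Only served agents hold goods, and the goods that nobody holds form the \emph{pool}. If $W$ is the set of waiting agents, a \emph{menu} is a collection of $|W|$ disjoint subsets of the pool, each acceptable to at least one agent of $W$. Its \emph{size} is the total number of goods in it.

An example explains why the size matters. Suppose that an agent sees $n$ goods worth slightly less than $\tau$, and tiny goods of total value slightly more than $n$. About $3n/11$ bundles, all unacceptable to her, can absorb the tiny goods. She can then form only $n/2$ acceptable bundles, while $8n/11$ agents are waiting. However, a menu that contains such a bundle must leave out one of her $n$ valuable goods, or put two of them together. Either way she can exhibit a smaller menu, by adding a few tiny goods to the wasted valuable ones.

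\begin{algorithm}[H]
\caption{Smallest menus}\label{alg:menu}
\begin{algorithmic}[1]
\State Agents with $\APS_i=0$ are served, with empty bundles, and all others are waiting
\While{some agent is waiting}
\State Choose a menu of minimum size\label{line:menu}
\If{a served agent strictly prefers a proper subset of a menu bundle to her own bundle}
\State Take an inclusion-minimal set $R$ among all such subsets, over all served agents
\State Give $R$ to a served agent who strictly prefers it; her old bundle joins the pool\label{line:swap}
\Else
\State Find a nonempty matching of waiting agents to menu bundles that they accept,
\Statex\hspace{3em}such that no unmatched waiting agent accepts a matched bundle
\State Serve the matched agents with their bundles\label{line:match}
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}[cf.\ \cite{AR,HP}]\label{lem:alg}
At all times, the bundles of the served agents are unacceptable to every waiting agent. If a menu exists whenever line \ref{line:menu} is reached, then the algorithm ends with a partial allocation that is EFX and $11/14$-APS.
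\end{lemma}
\begin{proof}
We first find the matching. Take a minimal nonempty set $\mathcal S$ of menu bundles such that at most $|\mathcal S|$ waiting agents accept a bundle of $\mathcal S$. The whole menu has this property. By minimality, and since each bundle is accepted by someone, there are exactly $|\mathcal S|$ such agents and Hall's condition holds for $\mathcal S$. Match $\mathcal S$ to these agents.

As the menu has minimum size, no proper subset of a menu bundle is acceptable to a waiting agent. Together with the choice of the matching, this gives the first claim.

Next, EFX always holds among the served agents. Line \ref{line:swap} preserves it by the minimality of $R$. In line \ref{line:match}, no previously served agent prefers a proper subset of a new bundle. A newly served agent values her own bundle at least $\tau$, and she values the old bundles and the proper subsets of the new ones below $\tau$.

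Finally, each iteration serves a new agent or strictly improves a served one, and nobody's value decreases. So the algorithm terminates.
\end{proof}

\subsection{The main result}
Everything thus reduces to the next statement, which we prove in Sections \ref{sec:tiers} and \ref{sec:menus}.

\begin{theorem}\label{thm:menu}
Whenever line \ref{line:menu} is reached, every waiting agent can form $|W|$ disjoint subsets of the pool that are acceptable to her.
\end{theorem}

Combining it with Lemma \ref{lem:alg}, and then with Theorem \ref{thm:ece}, we obtain our results.

\begin{theorem}\label{thm:main}
Every instance with additive valuations has a partial allocation that is EFX and $11/14$-APS.
\end{theorem}

\begin{corollary}\label{cor:complete}
Every instance with additive valuations has a complete allocation that is $11/14$-APS and EFL. In particular, it is $11/14$-MMS, EF1 and $1/2$-EFX.
\end{corollary}

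\section{Value tiers of a single agent}\label{sec:tiers}

From now on we fix one agent with a positive APS and write $v$ for her valuation. Values and acceptability always refer to her. Let $G$ be the set of goods worth at least $\tau$, and put $M'=M\setminus G$ and $n'=n-|G|$. We often identify a good with its value. The goods of $M'$ fall into four tiers:
\[
\text{\emph{light}: }[0,1],\qquad \text{\emph{small}: }(1,\tfrac{11}6),\qquad
\text{\emph{medium}: }[\tfrac{11}6,\tfrac{17}6],\qquad \text{\emph{large}: }(\tfrac{17}6,\tfrac{11}3).
\]
Goods of the last three tiers are \emph{heavy}. For $P\subseteq M'$, let $H(P)$ be its set of heavy goods and $\lambda(P)$ the total value of its light goods.

\subsection{Bins and their costs}
The agent will arrange the heavy goods first and then top them up with light ones. A \emph{bin} is a possibly empty set $Y$ of heavy goods. With $d=\tau-v(Y)$, its \emph{cost} is
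\[
\pi(Y)=0\ \text{ if } d\le0,\qquad \pi(Y)=\max\{1,\ d+\min\{d,1\}\}\ \text{ if } d>0 .
\]
The cost is nonincreasing in $v(Y)$, and $\pi(Y)\le\mu-v(Y)$ whenever $v(Y)\le\mu$. Bins worth at least $19/6$, $3$, $17/6$ and $8/3$ cost at most $1$, $4/3$, $5/3$ and $2$, respectively. Let $K(H,k)$ be the minimum total cost of $k$ disjoint bins inside $H$, and let $\bar v(g)=\min\{v(g),1\}$.

\begin{lemma}\label{lem:fill}
Consider disjoint bins of total cost $K$ and a set $F$ of other goods. If $\bar v(F)\ge K-1/2$, all bins can be made acceptable by adding disjoint subsets of $F$. If $\bar v(F)>K$, this can be done leaving a good of $F$ unused.
\end{lemma}
\begin{proof}
Treat the bins with $d>0$ in turn. If a remaining good has $\bar v(g)\ge d$, add it. Otherwise add goods until their $\bar v$-value reaches $d$. In both cases we consume $\bar v$-value at most $\pi(Y)$. Hence, when a bin's turn comes, at least $\pi(Y)-1/2\ge d$ is available. In total, at most $K$ is consumed.
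\end{proof}

\subsection{Weight functions}
To compare the costs with the supply of light goods, we discount the value that heavy goods are bound to waste. A \emph{cut} is a finite union of intervals $I\subseteq[1,\tau]$ that is symmetric about $\mu/2=7/3$. It defines a \emph{weight} $f$ and a \emph{total} $T_f$ by
\[
f(x)=x-|I\cap[0,x]|,\qquad T_f=\mu-|I|,
\]
where $|\cdot|$ denotes length. Such an $f$ is nondecreasing and $1$-Lipschitz, and $f(x)=x$ on $[0,1]$. Also $f(x)+f(\mu-x)=T_f$. Thus two goods worth at most $\mu$ together weigh at most $T_f$, and each good of $M'$ weighs at most $T_f-1$. We use only the following weights.

\begin{center}
\begin{tabular}{llll}
\toprule
weight & $I\cap[1,7/3]$ & parameters & total\\
\midrule
$a_r$ & $[r,7/3]$ & $11/6\le r\le7/3$ & $2r$\\
$b_{r,p}$ & $[r,p]$ & $1\le r\le p\le11/6,\ \ r+2p\ge\mu$ & $\mu-2(p-r)$\\
$e_\theta$ & $[1,\theta]\cup[z_\theta,7/3]$ & $1\le\theta\le4/3$ & $\min\{4,\ 23/3-3\theta\}$\\
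$h_\theta$ & $[1,\theta]\cup[17/6-\theta,11/6]$ & $1\le\theta\le11/9$ & $26/3-4\theta$\\
\bottomrule
\end{tabular}
\end{center}
Here $z_\theta=\min\{1+\theta,\,17/6-\theta/2\}$. Note that $e_\theta=1$ on $[1,\theta]$, and that $e_\theta$ is at most half of its total on $[0,\tau-\theta]$.

A weight from the table is \emph{safe} if $T_f\ge\tau$. All $a_r$, $e_\theta$ and $h_\theta$ are safe, and so is $b_{r,p}$ for $r\ge4/3$. This includes $v=b_{11/6,11/6}$ itself. The one unsafe weight that we need is
\[
c=b_{1,11/6},\qquad T_c=3 .
\]
It equals $1$ on $[1,11/6]$ and $2$ on large goods.

\begin{lemma}\label{lem:valid}
Every weight in the table satisfies $f(M')\ge T_f\,n'$.
\end{lemma}
\begin{proof}
Write $T=T_f$ and give weight $T$ to each good of $G$. By Lemma \ref{lem:aps} and monotonicity, it suffices to show that nonnegative numbers with sum exactly $\mu$ have total weight at least $T$. Equivalently, their losses $x-f(x)$ add up to at most $|I|$. Only numbers above $1$ lose anything. If there are at most two of them, the claim follows from $f(x)+f(\mu-x)=T$ and the monotonicity of the loss. So suppose there are three or four. Each is then below $8/3$, and at most one exceeds $11/6$. The latter fact settles $a_r$.

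For $b_{r,p}$, each number loses at most $p-r$. So we are done unless three of them exceed $r$, and then the weight is at least $3r\ge T$.

For $e_\theta$, four numbers above $1$ weigh at least $4\ge T$. With three, either one of them is at least $z_\theta$, and the weight is at least $T/2+2\ge T$, or the loss is at most $3(\theta-1)\le|I|$.

For $h_\theta$, we have $|I|=4(\theta-1)$. Call a number high if it is at least $17/6-\theta$. A high number weighs at least $(T-1)/2$ and loses at most $2(\theta-1)$, and any other loses at most $\theta-1$. The loss can thus exceed $|I|$ only with at least two high numbers, or with one high number and three others above $1$. The weight is then at least $(T-1)+1$ or $(T-1)/2+3$, respectively, and both are at least $T$.
\end{proof}

The \emph{excess} of a bin $Y$ for $f$ is $\max\{0,f(Y)+\pi(Y)-T_f\}$, and $Y$ \emph{fits} $f$ if its excess is zero. A partition of $H$ into $k$ bins of total excess at most $\eta$ shows that
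\[
K(H,k)\le T_fk-f(H)+\eta .
\]
A bin worth at most $\mu$ always fits $v$. It also fits $f$ if one of its goods is worth at least $\max I$.

\subsection{Arranging the heavy goods}
Two heavy goods form a \emph{tight pair} if their total value lies in $[\tau,\mu]$. A tight pair has cost zero and fits every weight. If $H$ has no tight pair, then
\begin{equation}\label{eq:notight}
\text{large}+\text{heavy}>\mu,\qquad \text{medium}+\text{medium}>\mu,\qquad \text{medium}+\text{small}<\tau
\end{equation}
for any two distinct goods of $H$ of the indicated kinds. In particular, at most one medium good is worth at most $7/3$. We write $n_L,n_M,n_S$ for the numbers of large, medium and small goods in $H$.

We begin with sets that have essentially no medium goods. Call $H$ \emph{two-tier} if each of its goods is either large or worth at most $11/6$, and any good of the first kind together with any good of the second is worth more than $\mu$. In a two-tier set, a good of value $11/6$ counts as small. If $H$ has no tight pair and at most one medium good, lowering the value of that good to $11/6$ makes $H$ two-tier.

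Let $H$ be two-tier with $n_L\le k$, and put $q=k-n_L$. We say that $H$ is \emph{blocked} if $n_S\ge3q$, but its small goods do not contain $q$ disjoint acceptable triples.

\begin{lemma}\label{lem:unblocked}
Let $H$ be two-tier, with $n_L\le k$, and not blocked. Then $K(H,k)=0$, or $K(H,k)\le T_fk-f(H)$, where $f$ is $c$ or a safe weight $b_{r,p}$.
\end{lemma}
\begin{proof}
Each large good gets its own bin. If $n_S\le2q$, we put at most two small goods in each of the other bins, and all bins fit $v$. So let $z=n_S-2q>0$.

We will use $b^*=b_{4/3,5/3}$, whose total is $4$. It is at most $4/3$ up to $5/3$, at most $3/2$ on small goods, at most $8/3$ up to $10/3$, and at most $3$ on large goods. A single good worth more than $3$ fits $b^*$, as its weight plus cost is at most $8/3+4/3$ or $3+1$. The same bounds show that two small goods, each worth more than $3/2$, fit $b^*$: the first applies if both are at most $5/3$, and the second otherwise.

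\smallskip\noindent\textbf{Case 1:} Some small good is worth at most $3/2$.

\noindent Every large good then exceeds $19/6$ and costs $1$. Suppose first that there are $q$ disjoint acceptable triples of small goods. Use them as bins, and attach the other small goods to distinct large ones. Either all large goods receive one, and the cost is zero, or we have a partition whose bins fit $c$.

Otherwise $z<q$, as $H$ is not blocked. Deal the $3z$ least valuable small goods cyclically, in sorted order, into $z$ triples. The values of the triples differ by less than $1$. Put the other small goods in $q-z$ pairs. If no triple exceeds $\mu$, all bins fit $v$. If one does, all triples are acceptable, and the best good $p$ in a triple exceeds $\mu/3>3/2$. The paired goods are worth at least $p$. If $p\le5/3$, all bins fit $b^*$. If $p>5/3$, the pairs cost at most $1$ and all bins fit $c$.

\smallskip\noindent\textbf{Case 2:} All small goods are worth more than $3/2$.

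\noindent Put the $2q$ best small goods in $q$ pairs. With the large goods, this gives $k$ initial bins. Any of the $z$ remaining goods makes any initial bin acceptable, so we may assume $z<k$. Add one of them to each of the $z$ least valuable bins. If all unextended bins are worth at least $19/6$, all bins fit $c$. Otherwise, every extended bin was initially worth less than $19/6$.

Suppose that the $z$ added goods are all at most $5/3$. Then every large good exceeds $3$, and both goods of an extended pair are below $19/6-3/2=5/3$. So all bins fit $b^*$.

Suppose instead that an added good exceeds $5/3$. Then all pairs are worth more than $10/3$, so they are unextended and cost at most $1$. Let $x$ be the best extended large good, and $r=\mu-x\in(3/2,11/6)$. The weight $b_{r,11/6}$ has total $2r+1$. It is at most $r$ on small goods and at most $r+1$ up to $x$, so the pairs and the extended bins fit it. The unextended large goods are worth at least $x=\max I$, and fit it too.
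\end{proof}

\begin{lemma}\label{lem:blocked}
Let $H$ be blocked. Its small goods can be split into $t<q$ acceptable triples, each worth less than $13/3$, and a remainder of at least $3(q-t)$ goods with no acceptable triple. Every small good worth at least $5/3$ lies in one of the triples, together with two goods worth less than $11/9$.
\end{lemma}
\begin{proof}
Repeat the following while the remaining small goods contain an acceptable triple. If the best good and the two worst form an acceptable triple, remove it. If not, all goods lie in $(1,5/3)$. Move from this unacceptable triple to an acceptable one by replacing one good at a time, and remove the first acceptable triple encountered. It is worth less than $\tau+2/3=13/3$.

As $H$ is blocked, the process stops after $t<q$ steps. The remainder has at least three goods and no acceptable triple, so it has a good below $\tau/3=11/9$, and none of value at least $5/3$. Hence, in a triple of the first kind, the two worst goods are below $11/9$, and the total is below $11/6+22/9<13/3$.
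\end{proof}

We now turn to arbitrary sets. A \emph{core} is an acceptable pair of heavy goods, or a single heavy good worth at least $8/3$. A single core becomes an acceptable pair when any heavy good is added to it. The next lemma says that either some weight pays for the costs, or cores are abundant.

\begin{lemma}\label{lem:structure}
Let $H$ be a set of heavy goods and $k\ge1$, with $K=K(H,k)>0$. One of the following holds.
\begin{enumerate}
\item[(a)] $K\le T_fk-f(H)+1/2$, where $f$ is $c$ or a safe weight.
\item[(b)] $H$ contains $k+1$ disjoint cores.
\item[(c)] For some $\theta\in(1,4/3)$, the set $H$ is partitioned into a good of value $\tau-\theta$ and $k$ cores, the single ones being worth more than $10/3$. Moreover, $K\le Tk-e_\theta(H)+T/2-1$, where $T$ is the total of $e_\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $H$ has a tight pair, remove it and decrease $k$. The cost stays positive, so $k$ stays positive, and each conclusion survives putting the pair back. We may therefore assume \eqref{eq:notight}.

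\smallskip\noindent\textbf{Case 1:} There is no small good.

\noindent Any two goods are acceptable together, so $|H|<2k$. If $|H|\le k$, bins of at most one good fit $v$. Otherwise, leave the $2k-|H|$ best goods single and pair the others. Let $x\ge x'$ be the two best of the others, and pair them with each other. By \eqref{eq:notight}, $x>7/3$. If $x'\ge8/3$, splitting this pair gives (b). So let $x'<8/3$.

If $x\le10/3$, use $a_r$ with $\mu-r=\min\{x,17/6\}$. The single goods are worth at least $\mu-r=\max I$. Every paired good weighs at most $r$, except that $x$ weighs at most $r+1/2$. Thus (a) holds.

If $x>10/3$, the single goods cost $1$. When $x'\le7/3$, there is no other pair, by \eqref{eq:notight}. Since $c(x)+c(x')\le7/2$, we get (a) with $f=c$. When $x'>7/3$, take $\theta=\tau-x'$. All bins fit $e_\theta$, except that $\{x,x'\}$ weighs at most $(T-1)+T/2$. This is (c).

\smallskip\noindent\textbf{Case 2:} There is a small good, and no medium good exceeds $7/3$.

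\noindent If $n_L>k$, we have (b). Otherwise, lower the medium good, if there is one, to $11/6$. This decreases no cost, and decreases $f(H)$ by at most $1/2$. If the resulting two-tier set is not blocked, Lemma \ref{lem:unblocked} gives (a).

If it is blocked, set aside the $t$ triples of Lemma \ref{lem:blocked} as bins, and restore the lowered value. Their total excess for $v$ is at most $1/2$. They all fit $e_{11/9}$, whose total is $4$. Indeed, a triple with two goods below $11/9$ weighs at most $2+1+1$, and any other weighs less than $13/3-4/9$. Put $q=k-n_L-t\ge1$. No medium good remains. Some small good is below $11/9$, so the large goods exceed $10/3$. We continue with the final step below.

\smallskip\noindent\textbf{Case 3:} There is a small good, and the best medium good $y$ exceeds $7/3$.

\noindent Let $\theta=\tau-y$ and $q=k-n_L$. By \eqref{eq:notight}, all small goods are below $\theta$, so $\theta\in(1,4/3)$, and all large goods exceed $10/3$. If $n_M\ge2q+2$, the large goods and pairs of medium goods give (b).

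If $n_M=2q+1$, pair the medium goods other than $y$. Since $K>0$, we have $n_S<n_L$, and we can attach $y$ and all small goods to distinct large goods. All bins fit $e_\theta$, except that the bin of $y$ weighs at most $(T-1)+T/2$. This is (c).

If $n_M\le2q$, set aside acceptable triples of small goods as bins, decreasing $q$ each time. Stop when $q=\lceil n_M/2\rceil$ or no such triple is left. These triples are worth less than $4$, so they fit every weight of total at least $4$. They also fit $e_\theta$. We continue with the final step.

\smallskip\noindent\textbf{Final step of Cases 2 and 3.}

\noindent Each large good gets its own bin. Put the medium goods in the other $q$ bins, one per bin if $n_M\le q$. If $n_M>q$, pair the $2(n_M-q)$ least valuable ones and leave the others single. Count a small, medium or large good as $1$, $2$ or $3$ \emph{units}. Bins of four units are acceptable. Bins of at most three units, formed from the remaining goods, are worth at most $\mu$.

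Add small goods, one at a time, to bins of fewer than three units, and suppose first that this uses all of them. If $n_M\le q$, these bins fit $v$, and (a) holds. If $n_M>q$, let $x\in(7/3,8/3)$ be the best paired medium good. The weight $a_{\mu-x}$ has total above $4$, and the medium pairs fit it. Every other bin of this step has a good worth at least $x=\max I$. So (a) holds again.

Otherwise, give the leftover small goods to distinct three-unit bins, starting with the bins that contain only small goods. As $K>0$, all goods get placed. Rearrange the goods among the bins that contain only small goods, so that the quadruples have the least valuable ones. If one of these bins is still a triple and no quadruple exceeds $\mu$, then all bins of this step are worth at most $\mu$, and (a) holds with $f=v$.

In the remaining situation, any triple of small goods is worth more than $3\mu/4=7/2$. Large goods, and a medium good above $7/3$ with a small good, are worth more than $10/3$. Hence, in each bin, the number of units plus the cost is at most $4$. The only possible exception is in Case 3, for the bin with the medium good that is at most $7/3$. That good exceeds $\mu-y=1+\theta$, so its bin costs at most $4/3$, and at most $1$ if $\theta\ge7/6$. We obtain (a) as follows.
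\begin{itemize}
\item In Case 3 with $\theta\le11/9$, the weight $e_\theta$ has total $4$, and no good weighs more than its units. The total excess is at most $1/3$.
\item In Case 3 with $\theta>11/9$ and $q=\lceil n_M/2\rceil$, all but at most one of the $q$ bins are medium pairs. These pairs and the bins of the large goods fit $e_\theta$. The remaining bin has excess at most $T/2+2-T\le1/6$.
\item Otherwise, the small goods of this step contain no acceptable triple, and all medium goods are below $22/9$. Use $e_{11/9}$, of total $4$. Only a small good $x>11/9$ weighs more than its units, by $x-11/9$. There are at most two such goods. A single one is below $5/3$, and two of them sum to less than $8/3$. So the total excess is at most $4/9$.\qedhere
\end{itemize}
\end{proof}

\section{A menu always exists}\label{sec:menus}

\subsection{Harmless collections}
A served agent may later return her bundle to the pool. For this reason we keep track of every subcollection of the allocated bundles. For a collection $\jj$ of disjoint unacceptable bundles, in which empty bundles are counted with multiplicity, let
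\[
P=P_\jj=M'\setminus\textstyle\bigcup\jj,\qquad k=k_\jj=n'-|\jj| .
\]
An unacceptable bundle weighs less than $\tau$. So Lemma \ref{lem:valid} gives
\begin{equation}\label{eq:safe}
f(P)\ge T_fk\qquad\text{for every safe weight } f .
\end{equation}

\begin{definition}
The collection $\jj$ is \emph{harmless} if $k\le0$, or if both of the following hold:
\[
\textup{(H1)}\quad c(P)\ge3k,\qquad\qquad \textup{(H2)}\quad K(H(P),k)\le\lambda(P)+1/2 .
\]
\end{definition}

We need one more family of functions. For $\rho\in[1,2]$, let $w_\rho(g)=v(g)$ on light goods and $w_\rho(g)=2\rho-\min\{\rho,\pi(g)\}$ on heavy goods. Considering $|Y|=0$, $|Y|=1$ and $|Y|\ge2$ separately, we see that every bin satisfies $w_\rho(Y)+\pi(Y)\ge2\rho$. A set $S\subseteq M'$ worth at least $\mu$ has $\lambda(S)\ge\pi(H(S))$, and so $w_\rho(S)\ge2\rho$. Giving weight $2\rho$ to the goods of $G$, Lemma \ref{lem:aps} yields
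\begin{equation}\label{eq:wstart}
w_\rho(M')\ge2\rho n' .
\end{equation}
Summing over bins also gives $K(H,k)\ge2\rho k-w_\rho(H)$. Therefore
\begin{equation}\label{eq:wharmless}
w_\rho(P)\ge2\rho k-1/2\qquad\text{whenever $\jj$ is harmless.}
\end{equation}

The next lemma shows that a bundle whose removal destroys (H2) is wasteful: it can complete two single goods and still have a good to spare.

\begin{lemma}\label{lem:split}
Let $k\ge1$, and suppose that $\jj$ satisfies \textup{(H1)} but not \textup{(H2)}.
\begin{enumerate}
\item[(i)] For some $\rho\in[1,2]$, we have $w_\rho(P)<2\rho k-1/2$.
\item[(ii)] $H(P)$ is partitioned into $k+1$ sets, each an acceptable pair or a single good. There are at least three single goods. If $x\ge x'$ are the two least valuable of them, then $x\ge8/3$.
\item[(iii)] If $R\in\jj$ and $\jj\setminus\{R\}$ is harmless, then $R$ has disjoint nonempty subsets $F,F'$ with $|F|+|F'|<|R|$, such that $F\cup\{x\}$ and $F'\cup\{x'\}$ are acceptable.
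\end{enumerate}
\end{lemma}
\begin{proof}
Write $H=H(P)$ and $K=K(H,k)$, so that $\lambda(P)<K-1/2$. Apply Lemma \ref{lem:structure}. Outcome (a) would give $f(P)<T_fk$, contrary to \eqref{eq:safe} or (H1).

In outcome (b), add unused heavy goods to single cores for as long as possible. At least three single cores remain, since otherwise $K=0$. So all of $H$ is used. Swapping a single core with a more valuable paired good keeps both sets cores. Hence we may assume that the single cores are the best goods $x_1\ge\dots\ge x_{s+2}$ of $H$, where $s=2k-|H|$. This gives (ii), with $x=x_{s+1}$ and $x'=x_{s+2}$. Pairing $x$ with $x'$ shows that $K\le\sum_{j\le s}\pi(x_j)$. Put $\rho=\pi(x)$ and $\rho'=\pi(x')$, so that $1\le\rho\le\rho'\le2$. Then
\[
w_\rho(H)=2\rho k-\sum_{j\le s}\pi(x_j),\qquad
w_{\rho'}(H)=2\rho'k-\sum_{j\le s}\pi(x_j)+\rho'-\rho .
\]
The first identity gives (i), and the second gives
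\begin{equation}\label{eq:rhoprime}
w_{\rho'}(P)<2\rho'k-1/2+\rho'-\rho .
\end{equation}

In outcome (c), at least two of the $k$ cores are single, since otherwise $K=0$. So (ii) holds with $x'=\tau-\theta$ and $x>10/3$. Again put $\rho=\pi(x)=1$ and $\rho'=\pi(x')=1+\theta$. Pairing $x$ with $x'$ shows that $K\le2k-|H|=2k-w_1(H)$, which gives (i).

It remains to prove (iii). By (i), and by \eqref{eq:wharmless} for $\jj\setminus\{R\}$, we have $w_\rho(R)>2\rho$.

\smallskip\noindent\textbf{Case 1:} $R$ has a heavy good $g$ such that $\{g,x'\}$ is acceptable.

\noindent Take $F'=\{g\}$. Suppose that $R$ has another heavy good $g'$. As $R$ is unacceptable, each of its heavy goods is below $8/3$ and has $w_\rho$-weight $\rho$. So $R$ has a third good, and we take $F=\{g'\}$. If $g$ is the only heavy good, then $\lambda(R)>\min\{\rho,\pi(g)\}$. But $\lambda(R)<\tau-v(g)<\pi(g)$, so $\lambda(R)>\rho=\pi(x)$, and Lemma \ref{lem:fill} provides $F$.

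\smallskip\noindent\textbf{Case 2:} $R$ has no such good.

\noindent By Lemma \ref{lem:fill}, it suffices to show that $\bar v(R)>\rho+\rho'$. In outcome (b), $R$ has only light goods, so $\bar v(R)=w_{\rho'}(R)$. The inequality follows from \eqref{eq:rhoprime}, and from \eqref{eq:wharmless} for $\jj\setminus\{R\}$.

In outcome (c), all goods of $R$ are below $\theta$, so $\bar v(R)=e_\theta(R)$. The bound in (c) gives $e_\theta(P)<Tk+T/2-3/2$, while $e_\theta(P\cup R)\ge T(k+1)$ by \eqref{eq:safe}. Hence $\bar v(R)>T/2+3/2\ge10/3>2+\theta=\rho+\rho'$.
\end{proof}

\subsection{Shrinking a menu}

\begin{proof}[Proof of Theorem \ref{thm:menu}]
We show by induction on the iterations that, while our agent is waiting, every subcollection of the served agents' bundles is harmless. This suffices. For the whole collection, $P$ is the pool without $G$, and $k=|W|-|G|$. The goods of $G$ are in the pool and are acceptable on their own. If $k\ge1$, then (H2) and Lemma \ref{lem:fill} provide the other $k$ bundles.

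Initially all bundles are empty, so $P=M'$ and $k\le n'$. Condition (H1) follows from Lemma \ref{lem:valid}, and (H2) from Lemma \ref{lem:split}(i) and \eqref{eq:wstart}.

Consider an iteration after which the agent is still waiting. Call the bundles held at its start \emph{old}, and those handed out in it \emph{new}. All of them are unacceptable, and they are pairwise disjoint. Suppose that some collection $\jj$ of old and new bundles is not harmless. Choose one with the fewest new bundles and, subject to that, the most old ones. By induction it has a new bundle $R$, which lies in some menu bundle $B$. The collection $\jj\setminus\{R\}$ is harmless, and so is $\jj\cup\{X\}$ for every old $X\notin\jj$.

In both cases below we will have $|R|\ge3$. Then each good of $G$ is a menu bundle by itself. Indeed, it cannot lie in a larger menu bundle, and if it were outside the menu it could replace $B$. Define the \emph{parts} to be the old bundles outside $\jj$, and the menu bundles that contain neither a new member of $\jj$ nor a good of $G$. There are $n$ old bundles and menu bundles in total, so there are exactly $k$ parts. The goods of $P$ that lie in no part are \emph{loose}. A loose good is either in $B\setminus R$, or in the pool and outside the menu.

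We will replace $B$ and some menu parts by equally many acceptable bundles. These will use only goods of the replaced bundles and loose goods, and fewer goods in total. This contradicts the choice of the menu.

\smallskip\noindent\textbf{Case 1:} $\jj$ satisfies (H1) but not (H2).

\noindent Apply Lemma \ref{lem:split}. For an old part $X$, statement (i) and \eqref{eq:wharmless} for $\jj\cup\{X\}$ give $w_\rho(X)<2\rho$. So $X$ has at most one heavy good. Let $t$ be the number of parts with at least two heavy goods. They are all menu bundles. Let $U$ consist of their heavy goods and the loose heavy goods, so that $|U|\ge2t$.

At most $k-t$ goods of $H(P)$ lie outside $U$. Hence we can select $t+1$ of the sets in (ii) that lie inside $U$. If $\sigma$ of them are single, at least $\sigma-2$ goods of $U$ are unused. Adding these to the best single goods, we obtain $t+1$ sets, of which at most two are single and the others are acceptable pairs. Complete the least valuable single good with $F'$, and the other with $F$, as far as they exist. The resulting $t+1$ acceptable bundles use at most $2t+|F|+|F'|<2t+|B|$ goods. They replace $B$ and the $t$ parts, a contradiction.

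\smallskip\noindent\textbf{Case 2:} $\jj$ violates (H1).

\noindent We have $c(P)<3k$ and $c(P\cup R)\ge3(k+1)$. Thus $c(R)=3+\varepsilon$, where $0<\varepsilon<2/3$. A good worth at least $11/6$ loses at least $5/6$ under $c$, so $R$ has no such good. Hence $\bar v(R)=3+\varepsilon$ and $|R|\ge4$.

Let $f$ range over the weights $h_\theta$ and the safe weights $b_{r,p}$. Put $\delta_f=f-c$ and $\Delta_f=T_f-3\ge2/3$. The cut of $f$ lies inside that of $c$. So $\delta_f$ is nondecreasing, vanishes on light goods, equals $\Delta_f/2$ on medium goods, and satisfies $\delta_f(x)+\delta_f(\mu-x)=\Delta_f$. By \eqref{eq:safe} for $\jj\setminus\{R\}$,
\[
\delta_f(P\cup R)>T_f(k+1)-3k-(3+\varepsilon)=\Delta_f(k+1)-\varepsilon .
\]

Let $\nu$ be $0$, $1$, $3/2$ and $2$ on light, small, medium and large goods. Call a menu part $X$ \emph{full} if $\nu(X)\ge3$. Every other part has $\delta_f(X)\le\Delta_f$. Indeed, if $\nu(X)<3$, then $X$ has at most one heavy good, or two that are not large. If $X$ is old and $\nu(X)\ge3$, then, being unacceptable, it has exactly three heavy goods, all small, and $\delta_f(X)<\tau-3$.

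Let there be $m-1$ full parts, and let $V$ be the set of their heavy goods. Let $U$ consist of $V$, the heavy goods of $R$ and the loose heavy goods. Then $\delta_f(U)>\Delta_fm-\varepsilon$. Let $H$ consist of the $\min\{|U|,|V|+3\}$ best goods of $U$, and put $D=U\setminus H$ and $j=|V|+3-|H|\in\{0,1,2,3\}$. Note that $D=\emptyset$ if $j\ge1$. Since each full part has at least two heavy goods,
\begin{equation}\label{eq:three}
\nu(H)\ge3m-j,\qquad |H|\ge2m+1-j,\qquad \delta_f(H\cup D)>\Delta_fm-\varepsilon\ \text{ for all } f .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
K(H,m)<j+\varepsilon .
\end{equation}

Let us first see that the claim gives a smaller menu. If $j=0$, it means $K(H,m)=0$, because a positive cost is at least $1$. So we have $m$ acceptable bundles with at most $|V|+3<|V|+|R|$ goods. If $j\ge1$, let $\varphi$ be the number of loose heavy goods. Then $R$ has $3-j-\varphi$ heavy goods, and $\lambda(R)=j+\varepsilon+\varphi$. Discard $\varphi$ light goods of $R$. The others are worth more than $K(H,m)$, so by Lemma \ref{lem:fill} they complete the $m$ bins with a good to spare. Again fewer than $|V|+|R|$ goods are used. In both cases, the new bundles replace $B$ and the full parts.

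To prove \eqref{eq:claim}, repeatedly remove from $H$ a tight pair or two medium goods, and decrease $m$. Such a pair is acceptable, and has $\nu\le3$ and $\delta_f\le\Delta_f$, so \eqref{eq:three} is preserved. We are done if $m$ reaches zero. Otherwise, lower the remaining medium good, if any, to $11/6$ and count it as small. This leaves $\delta_f$ unchanged and lowers $\nu(H)$ by at most $1/2$. Now $H$ is two-tier and $\nu(H)=c(H)=2n_L+n_S$ is an integer, so \eqref{eq:three} still holds. It is enough to prove \eqref{eq:claim} for this $H$.

\smallskip\noindent$\bullet$ \underline{Subcase 2a:} $n_L>m$.

\noindent Put the $m$ best goods in separate bins, and add one further good to as many bins as possible, starting with the worst. The cost is zero if $|H|\ge2m$. Otherwise the $s=2m-|H|\le j-1$ best goods stay single, each at a cost of at most $5/3$. This proves the claim if $s=1$.

If $s=2$, then $j=3$ and $D=\emptyset$. Some good exceeds $3$. If not, for $f=b_{5/3,11/6}$ every good would have $\delta_f\le\Delta_f/2$, giving $\delta_f(H)\le\Delta_f(m-1)$, contrary to \eqref{eq:three}. So the cost is at most $4/3+5/3=j$.

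\smallskip\noindent$\bullet$ \underline{Subcase 2b:} $n_L\le m$ and $H$ is not blocked.

\noindent If $j=0$, then $n_S\ge3(m-n_L)+n_L$. So the small goods provide $m-n_L$ acceptable triples, as well as a partner for each large good, and the cost is zero. If $j\ge1$, apply Lemma \ref{lem:unblocked}. Either the cost is zero, or it is at most $3m-c(H)\le j$, or for one of our weights $f$ it is at most
\[
T_fm-f(H)=\bigl(3m-c(H)\bigr)+\bigl(\Delta_fm-\delta_f(H)\bigr)<j+\varepsilon .
\]

\smallskip\noindent$\bullet$ \underline{Subcase 2c:} $n_L\le m$ and $H$ is blocked.

\noindent We show that this cannot happen. Take the $t$ triples and the remainder of Lemma \ref{lem:blocked}, so that $n_L+t\le m-1$. Let $\theta<11/9$ be the third largest value in the remainder, and $f=h_\theta$. Then $\Delta_f=17/3-4\theta$ and $\delta_f(x)\le\max\{0,x-\theta\}$. The goods of $D$ are worth at most $\theta$, so $\delta_f(D)=0$.

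Each large good has $\delta_f\le\Delta_f$, and so does each triple. Indeed, a triple with a good worth at most $\theta$ has $\delta_f\le2\cdot\Delta_f/2$, and any other has $\delta_f<13/3-3\theta\le\Delta_f$. The three best goods of the remainder are unacceptable together, so the remainder has $\delta_f<\tau-3\theta=\Delta_f-(2-\theta)$. Altogether,
\[
\delta_f(H\cup D)<\Delta_fm-(2-\theta)<\Delta_fm-\varepsilon ,
\]
which contradicts \eqref{eq:three}. This establishes \eqref{eq:claim} and completes the induction.
\end{proof}

\section{Conclusions}
We have shown that $11/14$ of the AnyPrice share can be given to all agents, together with EFX for a partial allocation or EFL for a complete one. The only change to the known lone divider procedure is that the menu must be as small as possible. The value tiers and the weights appear in the analysis alone.

Two questions remain. The optimal constant, with or without envy constraints, lies between $11/14$ and $20/21$. Our analysis stops at $11/14$ because the total of $e_{4/3}$ is exactly $\tau$. Secondly, Algorithm \ref{alg:menu} is not a polynomial-time algorithm, as it uses the exact shares and a menu of minimum size. Since the proof needs only two explicit ways of shrinking a menu, it is natural to ask whether local search, combined with the techniques of \cite{AAM}, gives the same guarantees efficiently.

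\end{document}
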